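\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\hh}{\mathfrak{h}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}
\title{Hyper-K\"ahler manifolds from the Tzitz\'eica equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every smooth solution to the Tzitz\'eica equation is shown to give explicit
Ricci-flat metrics with holonomy $Sp(2n,\R)$ in all dimensions $4n\geq 8$, and a
twelve-dimensional one from which the solution can be recovered. The elliptic form of
the equation gives positive-definite metrics with holonomy $Sp(n)$. The known
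pseudo-hyper-complex four-manifolds appear as subquotients, and their Riemannian
analogues are found.
\end{abstract}

\section{Introduction}
Solutions to soliton equations in two dimensions can often be turned into curved
metrics in higher dimensions. How special these metrics are depends on the Lax pair.
The Tzitz\'eica equation \cite{Tz08}
\begin{equation}\label{tz}
\omega_{xy}=e^{\omega}-e^{-2\omega}
\end{equation}
is a natural test case, because its Lax pair has rank three. It is the case
$h=e^\omega$, $a=b=1$ of
\begin{equation}\label{gtz}
(\log|h|)_{xy}=h-\frac{ab}{h^2},\qquad a_y=b_x=0,
\end{equation}
which is the compatibility condition for the linear system
\begin{equation}\label{lin}
\psi_{xx}=\frac{h_x}{h}\psi_x+\la\frac{a}{h}\psi_y,\qquad \psi_{xy}=h\psi,\qquad
\psi_{yy}=\frac{h_y}{h}\psi_y+\la^{-1}\frac{b}{h}\psi_x .
\end{equation}
Two real forms will be used. In both, $h$ is real and nowhere zero.
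\begin{itemize}
\item[(R)] $x,y,a,b$ are real, and $(x,y)$ ranges over a domain $\Sigma\subset\R^2$.
This describes indefinite affine spheres.
\item[(E)] $y=\bar x$ and $b=\bar a$, where $x$ is a local coordinate on a Riemann
surface $\Sigma$ with metric $|h|\,\d x\,\d\bar x$ and holomorphic cubic differential
$a\,\d x^3$. This describes definite affine spheres, hyperbolic for $h>0$ and elliptic
for $h<0$.
\end{itemize}

If the structure group of a Lax pair linear in $\la$ acts on a surface preserving area,
one obtains a Ricci-flat four-metric. This idea is due to Ward \cite{Wa92}. It was
applied to soliton equations with $\mathbf{sl}(2)$ Lax pairs in \cite{DMW98}, and used
over closed surfaces by Hitchin \cite{H15}; see \cite{C14} for a general framework.
The group $SL(3,\R)$ has no such action. Dunajski \cite{D02} used its action on
$\RP^2$ instead, and obtained from each solution to (\ref{tz}) a local
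pseudo-hyper-complex structure of signature $(2,2)$. That structure is never conformal
to a pseudo-hyper-K\"ahler one. Two other links with Ricci-flat geometry are known to
me. Schief \cite{S96} related the permutability theorem for (\ref{tz}) to self-dual
Einstein spaces, and elliptic affine spheres give semi-flat Calabi--Yau three-folds
\cite{LYZ05,DP09}. In a different direction, explicit complex hyper-K\"ahler metrics in
higher dimensions arise from isomonodromic flows \cite{DM24}.

In this paper I shall show that the hyper-K\"ahler condition can be reached for every
solution, with the largest possible holonomy. The idea is to couple (\ref{lin}) to its
dual, which gives a symplectic system of rank six, and to let the fibre coordinates
depend on $\la$.

\begin{theo}\label{main}
Let $(h,a,b)$ be a smooth solution to {\rm(\ref{gtz})}.
\begin{enumerate}
\item In case {\rm(R)} the twelve-dimensional metric {\rm(\ref{metric})} is
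pseudo-hyper-K\"ahler, with holonomy $Sp(6,\R)$. If two solutions to {\rm(\ref{tz})}
give metrics which are isometric on some open sets, then the solutions agree locally up
to $(x,y)\to(cx+x_0,\,c^{-1}y+y_0)$ and $x\leftrightarrow y$.
\item In case {\rm(R)}, for each $n\geq2$, a quotient by a one-dimensional group gives
a pseudo-hyper-K\"ahler $4n$-manifold with holonomy $Sp(2n,\R)$.
\item In case {\rm(E)}, for each $n\geq2$, the same quotient gives a positive-definite
hyper-K\"ahler metric with holonomy $Sp(n)$ on a $4n$-dimensional fibre bundle over the
whole of $\Sigma$.
\end{enumerate}
The holonomy statements hold on every connected open subset.
\end{theo}
No integration is involved: the metrics are rational in the fibre coordinates and in
$h,h_x,a,b$. On a closed Riemann surface of genus at least two, every cubic
differential admits a unique solution of type (E) with $h>0$, and these solutions
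correspond to the convex $\RP^2$-structures \cite{Lo01,La07}. Part 3 applies to all of
them. I make no claim of completeness, and the solution is recovered only from the
metric of part 1.

The next section collects the facts about hyper-K\"ahler structures that will be needed.
The symplectic Lax system is set up in \S\ref{S3}, and Theorem \ref{main} is proved in
\S\ref{S4}. In \S\ref{S5} the twistor picture is used to recover the four-manifolds of
\cite{D02} from the case $n=2$, and their positive-definite analogues are constructed.

\section{Pseudo hyper-K\"ahler structures}\label{S2}
Let $E$ be a vector bundle of rank $2n$ with a symplectic form $\ve$ over a
$4n$-manifold $\cal M$. Let $\theta_0,\theta_1$ be $E$-valued one-forms which identify
$T{\cal M}$ with $E\oplus E$. Put $\theta=\theta_0+\la\theta_1$ and
\[
\Omega(\la)(X,Y)=\ve(\theta X,\theta Y),\qquad g(X,X)=\ve(\theta_1X,\theta_0X),
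\]
so that $\Omega(\la)=\Omega_0+\la\Omega_1+\la^2\Omega_2$. The description of
hyper-K\"ahler metrics by such families of two-forms goes back to Gindikin \cite{G86}.

\begin{prop}[\cite{H87,H90}]\label{closed}
If $\d\Omega(\la)=0$ for all $\la$, then $\Omega_0,\Omega_1,\Omega_2$ are parallel for
the Levi-Civita connection of $g$, and $g$ is Ricci-flat.
\end{prop}
If the data are real then $g$ has signature $(2n,2n)$ and holonomy in
$Sp(2n,\R)\subset GL(2n,\R)$. It is called pseudo-hyper-K\"ahler, or hypersymplectic.
We also allow complex data on the complexified tangent bundle, provided that $g$ is
real, $\Omega_0=\overline{\Omega_2}$ and $\Omega_1=-\overline{\Omega_1}$. Then $g$ is
hyper-K\"ahler, possibly indefinite, with holonomy in $Sp(k,n-k)$.

The Levi-Civita connection is induced by a connection on $E$ whose matrix $\Gamma$
satisfies $\d\theta+\Gamma\wedge\theta=0$ for all $\la$. By Cartan's lemma this equation
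determines $\Gamma$. Let $R=\d\Gamma+\Gamma\wedge\Gamma$. For $e\in E$ let $e^{(1)}$ and
$e^{(0)}$ be the tangent vectors with $(\theta_1,\theta_0)=(e,0)$ and $(0,e)$. The
Bianchi identity makes $\ve(R(e_1^{(1)},e_2^{(0)})e_3,e_4)$ totally symmetric
\cite{Sa89}, and the curvature is encoded in the quartic
\[
F(e)=-\tfrac1{12}\,\ve\big(R(e^{(1)},e^{(0)})e,e\big).
\]
Identify $\mathbf{sp}(E)$ with the quadratic forms on $E$ under the Poisson bracket.
The curvature operators at a point then span the space of second derivatives of $F$.
Let $\hh$ be the complex Lie algebra which they generate. If $\hh=\mathbf{sp}(2n,\C)$,
then every connected neighbourhood of the point has the full holonomy group
$Sp(2n,\R)$ or $Sp(k,n-k)$, since these groups are connected.

Suppose that a one-dimensional group acts freely and properly, preserving
$\Omega(\la)$, with generator $K$ and moment map
$\d\mu(\la)=\iota_K\Omega(\la)$. Where $\nu=g(K,K)\neq0$, the quotient of a level set of
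$\mu$ carries a structure of the same type in four dimensions fewer \cite{HKLR,H90}. The
role of $E$ is taken by
\[
E_K=\{e\in E:\ \ve(e,\theta_0K)=\ve(e,\theta_1K)=0\}.
\]
The derivative $\nabla K$ is given by an element $B\in\mathbf{sp}(E)$, and we put
$\kappa(e)=\ve(Be,e)$. We need the following consequence of standard formulae.

\begin{prop}\label{quot}
The quartic of the quotient is the restriction of $F+C\kappa^2/\nu$ to $E_K$, where $C$
is a non-zero constant depending at most on the dimension.
\end{prop}
\begin{proof}
The normal space to the level set is spanned by the images of $K$ under the three
parallel endomorphisms. Hence the second fundamental form of the level set and the
O'Neill tensor of the quotient map, evaluated on horizontal vectors, are built from the
restriction of $\nabla K$ to the horizontal space. By the Gauss and O'Neill formulae the
two quartics differ by $\nu^{-1}$ times a universal $Sp(E_K)$-equivariant quadratic
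function of $\kappa|_{E_K}$. The representation $S^4$ occurs once in $S^2(S^2)$, so this
function is $C\kappa^2$. Calabi's metric \cite{Ca79} is a non-flat circle quotient of
flat space, so $C\neq0$.
\end{proof}

\section{From the Tzitz\'eica equation to a symplectic Lax system}\label{S3}
Set
\[
\xi=\d x,\qquad \eta=h\,\d y,\qquad \gamma=\frac{h_x}{h}\,\d x,\qquad r=\frac{b}{h^3}.
\]
Equation (\ref{gtz}) and the definitions give
\begin{equation}\label{str}
\begin{gathered}
\d\xi=\gamma\wedge\xi=0,\qquad \d\eta=\gamma\wedge\eta,\qquad
\d\gamma=(ar-1)\,\xi\wedge\eta,\\
\d(a\xi)=0,\qquad \d(r\eta)=-2\gamma\wedge r\eta .
\end{gathered}
\end{equation}
On two-component vectors define $J=\mathrm{diag}(1,-1)$ and
\[
\ip{\phi,\chi}=\phi_1\chi_2-\phi_2\chi_1,\qquad
\phi\cdot\chi=\ip{J\phi,\chi}=\phi_1\chi_2+\phi_2\chi_1 .
\]
On triples $z=(z_+,z_0,z_-)$ of such vectors consider the connection $\d_A=\d+A$ and the
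symplectic form $\varpi$, where
\[
A=\begin{pmatrix}\gamma&\xi&\la^{-1}r\eta J\\ \eta&0&\xi\\ \la a\xi J&\eta&-\gamma
\end{pmatrix},\qquad
\varpi(z,z')=\ip{z_0,z_0'}-\ip{z_+,z_-'}-\ip{z_-,z_+'}.
\]
The diagonal entries of $\d A+A\wedge A$ are $0$ and
$\pm(\d\gamma+(1-ar)\xi\wedge\eta)$. These and the remaining entries vanish by
(\ref{str}), so $\d_A$ is flat. It preserves $\varpi$: the terms without $J$ preserve
the quadratic form $z_0^2-2z_+z_-$ on the three slots, and $J$ is trace-free.

Now introduce five two-component vectors $u,s,w,t,v$ as fibre coordinates over $\Sigma$,
and put
\begin{equation}\label{z}
z=(s+\la^{-1}v,\ w,\ t+\la u).
\end{equation}
Then
\begin{equation}\label{dz}
\d_Az=\big(Ds+\la^{-1}Dv,\ \ \la u\xi+Dw+\la^{-1}v\eta,\ \ Dt+\la Du\big),
\end{equation}
where
\begin{align*}
Du&=\d u-\gamma u+a\xi Js, & Dv&=\d v+\gamma v+r\eta Jt,\\
Ds&=\d s+\gamma s+\xi w+r\eta Ju, & Dt&=\d t-\gamma t+\eta w+a\xi Jv,\\
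Dw&=\d w+\xi t+\eta s.
\end{align*}

\subsection{Reality conditions}
In case (R) the five vectors are real. In case (E) they are complex. Put
$\hat\phi=(\bar\phi_2,\bar\phi_1)$, so that $\widehat{J\phi}=-J\hat\phi$ and
$\ip{\hat\phi,\hat\chi}=-\overline{\ip{\phi,\chi}}$, and impose
\begin{equation}\label{real}
w=\hat w,\qquad t=h\hat s,\qquad v=-h^{-1}\hat u .
\end{equation}
Substitution, using $\d h=h(\gamma+\bar\gamma)$, gives
\begin{equation}\label{realD}
Dw=\widehat{Dw},\qquad Dt=h\,\widehat{Ds},\qquad Dv=-h^{-1}\widehat{Du}.
\end{equation}
In both cases the total space has real dimension twelve.

Under a holomorphic change of coordinate with derivative $f$ we have $\xi\to f\xi$,
$\eta\to\eta/f$, $\gamma\to\gamma-\d f/f$, $a\to a/f^3$ and $r\to f^3r$. Multiply $s,v$
by $f$, divide $u,t$ by $f$, and keep $w$ fixed. Then (\ref{real}) is preserved, and
each of $Du,\dots,Dv$ transforms like the corresponding vector. So in case (E) the total
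space is a vector bundle over $\Sigma$, and the metrics and two-forms below are globally
defined.

\section{Ricci-flat metrics from the Tzitz\'eica equation}\label{S4}
Let $\cal M$ be the open set where $\Delta=\ip{u,v}\neq0$. There we can decompose any
two-component vector as $\phi=\phi^uu+\phi^vv$. Define one-forms $\tau,\sigma$ by
$Dw=u\tau+v\sigma$, and let $\theta=(P,Q,S,T)$, where
\[
P=\la\xi+\tau,\qquad Q=\la\sigma+\eta,\qquad S=\la Ds+Dv,\qquad T=\la Du+Dt .
\]
The twelve components of $\theta_0$ and $\theta_1$ form a coframe. The letters $P,Q,S,T$
will also denote the corresponding linear coordinates on the rank-six bundle $E$.
Formula (\ref{dz}) becomes
\begin{equation}\label{dz2}
\d_Az=(\la^{-1}S,\ uP+\la^{-1}vQ,\ T).
\end{equation}

\begin{prop}\label{twelve}
The metric
\begin{equation}\label{metric}
g=\Delta h\,\d x\,\d y+\frac{\ip{u,Dw}\ip{v,Dw}}{\Delta}-\ip{Ds,Dt}-\ip{Du,Dv}
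\end{equation}
is pseudo-hyper-K\"ahler in case {\rm(R)}. In case {\rm(E)} it is hyper-K\"ahler, of
signature $(8,4)$ where $|u_1|<|u_2|$.
\end{prop}
\begin{proof}
Since $\d_A$ is flat and preserves $\varpi$, the two-form
\[
\Omega(\la)(X,Y)=\la\,\varpi\big(\d_Az(X),\d_Az(Y)\big)
\]
is closed. By (\ref{dz2}) it equals $\ve(\theta X,\theta Y)$, where
\[
\ve(e,e')=\Delta(PQ'-QP')-\ip{S,T'}-\ip{T,S'}
\]
is non-degenerate. Proposition \ref{closed} applies to the metric
\[
\ve(\theta_1,\theta_0)=\Delta(\xi\eta-\sigma\tau)-\ip{Ds,Dt}-\ip{Du,Dv},
\]
which is (\ref{metric}).

In case (E) write $N(\phi)=\ip{\phi,\hat\phi}=|\phi_1|^2-|\phi_2|^2$. Then
$\Delta=-N(u)/h$ is real and $\tau=-\bar\sigma/h$. Together with (\ref{realD}) this gives
$\Omega_0=\overline{\Omega_2}$, $\Omega_1=-\overline{\Omega_1}$ and
\[
g=-N(u)\,|\d x|^2-\frac{|\ip{u,Dw}|^2}{N(u)}-h\,N(Ds)+h^{-1}N(Du).
\]
The last two terms have signature $(4,4)$, and the first two have signature $(4,0)$
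when $N(u)<0$.
\end{proof}

\subsection{Curvature and holonomy}
The $\la$-independent part of the middle row of $\d_A\d_Az=0$ is
\begin{equation}\label{mid}
u\,\d\tau+v\,\d\sigma+\d u\wedge\tau+\d v\wedge\sigma+\eta\wedge Ds+\xi\wedge Dt=0 .
\end{equation}
We claim that the equations $\d\theta+\Gamma\wedge\theta=0$ read
\begin{equation}\label{conn}
\begin{aligned}
\d P+\big[\d u\wedge P+(r\sigma Jt-Ds)\wedge Q-\sigma\wedge S+\xi\wedge T\big]^u&=0,\\
\d Q+\big[(a\tau Js-Dt)\wedge P+\d v\wedge Q+\eta\wedge S-\tau\wedge T\big]^v&=0,\\
\d S-u\,\tau\wedge P+v\,\xi\wedge Q+\gamma\wedge S+r\eta\wedge JT&=0,\\
\d T+u\,\eta\wedge P-v\,\sigma\wedge Q+a\xi\wedge JS-\gamma\wedge T&=0.
\end{aligned}
\end{equation}
The last two are the outer rows of $\d_A\d_Az=0$, rewritten using
$\la\xi\wedge P=-\tau\wedge P$ and $\eta\wedge Q=-\la\sigma\wedge Q$. The coefficient of
$\la^0$ in the first equation and that of $\la$ in the second are the two components of
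(\ref{mid}). The remaining two coefficients reduce to $\d\xi=0$ and
$\d\eta=\gamma\wedge\eta$. The matrix $\Gamma$ in (\ref{conn}) does not depend on $\la$,
so it is the Levi-Civita connection.

Let $E'=\{P=Q=0\}$, and let $\pi_u\phi=\phi^uu$ and $\pi_v\phi=\phi^vv$. Using
(\ref{str}), the block of $R=\d\Gamma+\Gamma\wedge\Gamma$ which maps $(S,T)$ to $(S,T)$
is
\begin{equation}\label{block}
\begin{pmatrix}
-(\xi\wedge\eta+\sigma\wedge\tau)\,\pi_u&\xi\wedge\tau\,(\pi_u-\pi_v)\\
\sigma\wedge\eta\,(\pi_u-\pi_v)&(\xi\wedge\eta+\sigma\wedge\tau)\,\pi_v
\end{pmatrix}.
\end{equation}
For example, its first entry is
$\d\gamma+ar\,\eta\wedge\xi+\tau\wedge\sigma\,\pi_u+\xi\wedge\eta\,\pi_v$. Only
$\xi,\eta,\sigma,\tau$ occur in (\ref{block}). By total symmetry, $F$ therefore has no
terms of degree three or four in $(S,T)$. Evaluated on $(e^{(1)},e^{(0)})$, the block is
the operator
\begin{equation}\label{rho}
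\rho=\begin{pmatrix}-2PQ\,\pi_u&P^2(\pi_u-\pi_v)\\ Q^2(\pi_u-\pi_v)&2PQ\,\pi_v
\end{pmatrix}.
\end{equation}
The part of $F$ quadratic in $e'=(S,T)$ is $-\frac12\ve(\rho e',e')$. Thus
\begin{equation}\label{F}
F=\Delta\big(P^2T^uT^v-2PQ\,S^uT^v+Q^2S^uS^v\big)+O_3,
\end{equation}
where $O_3$ stands for terms of degree at least three in $(P,Q)$.

\begin{prop}\label{hol12}
For the metric {\rm(\ref{metric})}, $\hh=\mathbf{sp}(6,\C)$ at every point.
\end{prop}
\begin{proof}
The second derivatives of (\ref{F}) in $(S,T)$ give $P^2,PQ,Q^2\in\hh$. Modulo these,
the mixed derivatives give
\[
PT^v,\qquad QS^u,\qquad PT^u-QS^u,\qquad QS^v-PT^v .
\]
Brackets with $P^2$ and $Q^2$ now give $P\ell,\,Q\ell\in\hh$ for every linear form $\ell$
in $(S,T)$. Finally $\{P\ell,Q\ell'\}=\{P,Q\}\ell\ell'+\{\ell,\ell'\}PQ$ gives all the
products $\ell\ell'$.
\end{proof}

\begin{prop}\label{torelli}
A local isometry between two metrics of the form {\rm(\ref{metric})} preserves the
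symmetric tensor $h\,\d x\,\d y$.
\end{prop}
\begin{proof}
We work over $\C$ and write the tangent space as $E\otimes\C^2$. By Proposition
\ref{hol12} the parallel endomorphisms are those of the factor $\C^2$. So the derivative
of the isometry is $\varphi_1\otimes\varphi_2$, where $\varphi_2\in SL(2,\C)$ is constant
and $\varphi_1$ preserves $\ve$ and $F$.

The critical set of $F$ contains $E'$. For fixed $(P,Q)\neq(0,0)$ the equations
$\p F/\p S=\p F/\p T=0$ are affine-linear in $(S,T)$. By (\ref{F}) they have rank four if
$PQ\neq0$, and rank two otherwise. Hence the critical set has dimension at most three
outside $E'$. It follows that $\varphi_1$ preserves the four-dimensional space $E'$, and
with it the operator (\ref{rho}).

Write $\rho=P^2\rho_1+PQ\rho_2+Q^2\rho_3$. Since $\mathrm{tr}\,\rho^2=12P^2Q^2$, the
pair of lines spanned by $P$ and $Q$ is preserved. The trace of $\rho_2$ is $-2$ on
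$\ker\rho_1=\{T=0\}$ and $2$ on $\ker\rho_3=\{S=0\}$. So $\varphi_1$ pulls $(P,Q)$ back
to $(cP,\,Q/c)$ or to $(cQ,\,-P/c)$, for some function $c$.

By (\ref{mid}), $\d\tau$ contains the term $-\eta\wedge(Ds)^u$ and $\d\sigma$ contains
the term $-\xi\wedge(Dt)^v$. Therefore the only constant combinations of $\xi,\tau$ which
satisfy the Frobenius condition are the multiples of $\xi$, and the only such
combinations of $\sigma,\eta$ are the multiples of $\eta$. This forces $\varphi_2$ to be
diagonal in the first case and anti-diagonal in the second. As $\det\varphi_2=1$, in both
cases $\xi\eta=h\,\d x\,\d y$ is preserved.
\end{proof}

For solutions to (\ref{tz}), the function $1-e^{-\omega}\omega_{xy}=e^{-3\omega}$ is a
curvature invariant of $e^\omega\d x\,\d y$. An isometry therefore preserves $\omega$ and
$\d x\,\d y$ separately. This completes the proof of part 1 of Theorem \ref{main}.

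\subsection{Quotients}
Fix $n\geq2$. Multiply $\cal M$ by a flat space with two-component coordinates $e_i,f_i$,
$i=1,\dots,n-2$. On this factor take $\theta=\la\,\d e_i+\d f_i$ and
$\ve=\ip{\ ,\ }$ for each $i$. In case (R) the new coordinates are real. In case (E) we
set $f_i=-J\hat e_i$, which makes the flat metric $\sum\ip{\d e_i,\d f_i}$
positive-definite.

Let the matrices $\mathrm{diag}(c,c^{-1})$ act on all the two-component coordinates, with
$c\in\R^*$ in case (R) and $|c|=1$ in case (E). The action is free and proper because
$\Delta\neq0$, and it preserves $\Omega(\la)$ because $J$ commutes with $A$. Let $K$ be
the vector field induced by $J$, so that the real generator is $K$ in case (R) and $iK$
in case (E). Its moment map is
\[
\mu(\la)=\tfrac12\la\,\varpi(Jz,z)+\tfrac12\sum(\la e_i+f_i)\cdot(\la e_i+f_i).
\]
We choose the level $\mu(\la)=\la$, that is
\begin{equation}\label{level}
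\begin{gathered}
s\cdot u=\tfrac12\sum e_i\cdot e_i,\qquad t\cdot v=\tfrac12\sum f_i\cdot f_i,\\
\tfrac12w\cdot w-s\cdot t-u\cdot v+\sum e_i\cdot f_i=1 .
\end{gathered}
\end{equation}
In case (R) let ${\cal M}_n$ be the quotient of the part of this level set where
$\nu=g(K,K)\neq0$. It is a pseudo-hyper-K\"ahler $4n$-manifold.

In case (E) let ${\cal M}_n$ be the quotient of the part where $N(u)<0$ and $\nu>0$. The
product has signature $(4n,4)$ there and $iK$ has negative norm, so the quotient metric
is positive-definite. The defining conditions depend on the base point only through $h$,
which can be absorbed by rescaling $s$ and $u$. So ${\cal M}_n$ is a fibre bundle over
$\Sigma$. To see that the fibres are not empty, take $w=e_i=0$ and $s=mJu$ with
$N(u)<0$. Put $\delta=h^{-1}-h|m|^2$. Then (\ref{level}) reduces to
$\delta(|u_1|^2+|u_2|^2)=1$, and $\nu=-\delta N(u)$. For either sign of $h$ we can choose
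$m$ with $\delta>0$, and then rescale $u$.

Parts 2 and 3 of Theorem \ref{main} now follow from the next result.

\begin{prop}\label{holn}
On a dense subset of every fibre of ${\cal M}_n\to\Sigma$ one has
$\hh=\mathbf{sp}(2n,\C)$.
\end{prop}
\begin{proof}
Fix a point of $\Sigma$. Regard all the fibre coordinates as independent complex
variables, and let $\cal V$ be the variety defined by (\ref{level}) and $\Delta\neq0$. The
first two equations are non-trivial and affine-linear in $s$ and $t$ respectively, so
they define an affine bundle over an irreducible base. The third sets $w_1w_2$ equal to a
function on this bundle which is not identically zero. Hence $\cal V$ is irreducible. It
is also smooth: vary $s$, vary $t$, and rescale all the variables. The real fibre of the
level set is a maximal totally real submanifold of $\cal V$. By Proposition \ref{quot}
the quartic of the quotient is rational on $\cal V$, so $\hh=\mathbf{sp}(2n,\C)$ is a
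Zariski open condition. It is therefore enough to check it at one point of $\cal V$.

Take $w=s=t=e_i=f_i=0$ and $u\cdot v=-1$. Write
\[
Ju=ju+kv,\qquad Jv=lu-jv,\qquad j^2+kl=1 .
\]
Then $j\Delta=u\cdot v=-1$, and $j$ can be any non-zero number. At this point $\nu=\Delta$.
The only non-zero component of $\theta_1K$ is $T=Ju$, and that of $\theta_0K$ is $S=Jv$.
Thus $E_K$ is given by $S=mJu$, $T=m'Jv$. It has coordinates $P,Q,m,m'$ and pairs
$(Y_i,Y_i')$ from the flat factor, and on it
\[
\ve=\Delta(P\wedge Q+m\wedge m')+\sum Y_i\wedge Y_i' .
\]
We have ${\cal L}_K\theta=\tilde J\theta$, where $\tilde J$ is zero on $P,Q$ and is $J$ on
the other components. Cartan's formula gives $B=\tilde J+\Gamma(K)$. By (\ref{conn}),
$\Gamma(K)$ is $\mathrm{diag}(j,-j)$ on $(P,Q)$ and zero otherwise. So on $E_K$
\[
\kappa=-2(PQ+mm'-H),\qquad H=\sum Y_iY_i' .
\]
With $c=4C\neq0$, Proposition \ref{quot} and (\ref{F}) give the quartic of the quotient:
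\[
\tilde F=lP^2m'^2-kQ^2m^2-2jPQmm'-cj(PQ+mm'-H)^2+O_3 .
\]

The second derivatives of $\tilde F$ in $Y_i$ and in $Y_i'$ give $Y_i'^2$ and $Y_i^2$, so
$Y_iY_i'\in\hh$. The second derivatives in $(m,m')$ then show that $\hh$ contains
\[
kQ^2+cj\,m'^2,\qquad lP^2-cj\,m^2,\qquad (1+c)PQ+2c\,mm' .
\]
The bracket of the first two is a non-zero multiple of $(1-j^2)PQ-c^2j^2mm'$. For small
$j$ this is independent of the third element, and $kl\neq0$. Fix such a $j$. Then $\hh$
contains the Cartan subalgebra spanned by $PQ$, $mm'$ and the $Y_iY_i'$.

The remaining monomials are root vectors for distinct roots. So any of them which occurs
in an element of $\hh$ lies in $\hh$. This gives $P^2,Q^2,m^2,m'^2$. It also gives $Pm'$,
from $\p_P\p_{m'}\tilde F$, and $m'Y_i'$, from $\p_m\p_{Y_i}\tilde F$. Thus $\hh$ contains
the $\mathbf{sl}(2)$ of each of the $n$ symplectic planes, and a product linking the
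$(m,m')$-plane to each of the others. As in Proposition \ref{hol12}, brackets now produce
every quadratic form.
\end{proof}

\section{The twistor correspondence and hyper-complex four-manifolds}\label{S5}
Let $\psi$ be an $\R^3$-valued fundamental solution to (\ref{lin}) in case (R), for a real
$\la\neq0$. On first components, where $J=1$, the matrix $\Psi=(\psi_x,\psi,\psi_y/h)$
satisfies $\d\Psi=\Psi A$. So the three functions
\[
Z=(s_1+\la^{-1}v_1)\,\psi_x+w_1\,\psi+(t_1+\la u_1)\,h^{-1}\psi_y
\]
are constant along the kernel of $\Omega(\la)$. The second components give three more
such functions from the dual system, and the six are coordinates on the twistor fibre
over $\la$. Keeping only three of the five terms in $Z$, and passing to $\RP^2$, leads back
to four dimensions.

\begin{prop}\label{sub}
Let $h=e^\omega$ and $a=b=1$. Let ${\cal Y}\subset{\cal M}_2$ be the six-dimensional
submanifold given by $s_1=u_1=t_2=v_2=0$, $w_1\neq0$. Map $\cal Y$ to four dimensions by
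$(x,y,p,q)$, where $p=v_1/w_1$ and $q=t_1/w_1$. For $\la\neq0$ the distribution
$T{\cal Y}\cap\ker\Omega(\la)$ has rank two, and its image is spanned by
\begin{align*}
L_0&=\p_x+(pq-\omega_xp)\p_p+(\omega_xq-p+q^2)\p_q-\la\p_p,\\
L_1&=-e^\omega(p^2\p_p+pq\,\p_q)-\la(\p_y-e^{-2\omega}q\,\p_p-e^\omega\p_q).
\end{align*}
This is the Lax pair of the pseudo-hyper-complex structure of {\rm\cite{D02}}.
\end{prop}
\begin{proof}
On $s_1=u_1=t_2=v_2=0$ the first two equations in (\ref{level}) hold identically, and
(\ref{z}) is a linear isomorphism in the six remaining fibre coordinates. So $\d_Az=0$
defines a rank-two distribution there, and it preserves $\mu(\la)$. The kernel of
$\Omega(\la)$ on the level set consists of the vectors on which $\d_Az$ is proportional to
$Jz$. Modulo $K$, its intersection with $T{\cal Y}$ is therefore this distribution. The
first components of $\d_Az=0$ are
\[
\d v_1=-\gamma v_1-r\eta t_1-\la\xi w_1,\qquad
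\d w_1=-\xi t_1-\la^{-1}\eta v_1,\qquad
\d t_1=\gamma t_1-\eta w_1-\xi v_1 .
\]
In terms of $p$ and $q$, the lifts of $\p_x$ and $\p_y$ are $L_0$ and $-\la^{-1}L_1$.
\end{proof}

Every point with $p\neq0$ is in the image, as one sees by taking $w_2=s_2=0$ and
$u_2=-1/v_1$, which gives $\nu=1$. This includes all the points where the null tetrad of
\cite{D02} is independent.

The four-dimensional construction also has a positive-definite form. It uses a third
reality condition on (\ref{gtz}), namely $y=\bar x$ and $b=-\bar a$. This governs minimal
Lagrangian surfaces in $\mathbb{CP}^2$ for $h<0$ \cite{M03}, and in $\mathbb{CH}^2$ for
$h>0$ \cite{LM13}.

\begin{prop}\label{riem}
Let $(\log|h|)_{x\bar x}=h+|a|^2/h^2$ on a Riemann surface $\Sigma$, with $a\,\d x^3$
holomorphic. Let $p$ be the fibre coordinate on $T\Sigma$, and put
\[
X=\p_x-\frac{h_x}{h}\,p\,\p_p,\qquad
V=\p_p+h\bar p\,(p\,\p_p+\bar p\,\p_{\bar p})-\frac ah\,p\,\p_{\bar p}.
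\]
The distributions spanned by $X-\la V$ and $\bar V+\la\bar X$ define a hyper-complex
structure on the set $\big|1+h|p|^2\big|\neq|h\bar p^2-ap/h|$, which contains the zero
section. Its conformal structure is represented by the positive-definite contravariant
metric $X\odot\bar X+V\odot\bar V$.
\end{prop}
\begin{proof}
The inequality says that $X,\bar X,V,\bar V$ are independent. Under a change of coordinate
$X$ and $V$ are both divided by $f$, so the distributions are globally defined. They are
null for the stated metric, and complex conjugation acts on them by $\la\to-1/\bar\la$.
Hence they define an almost hyper-complex structure. One computes $[X,\bar V]=0$ and
\[
[X,\bar X]=(\log|h|)_{x\bar x}\,(p\,\p_p-\bar p\,\p_{\bar p}),\qquad
[V,\bar V]=\Big(h+\frac{|a|^2}{h^2}\Big)(p\,\p_p-\bar p\,\p_{\bar p}).
\]
Thus $[X-\la V,\bar V+\la\bar X]=0$ for all $\la$, and every complex structure in the
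family is integrable. This is the Riemannian case of the Lax criterion of
\cite{J95,D99}.
\end{proof}

\end{document}
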